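\documentclass{amsart}
\usepackage{amssymb, enumerate}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\pa}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\maH}{\mathcal H}
\newcommand{\maL}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Harmonic forms on Stein manifolds]{$L^2$ harmonic forms on
Stein manifolds and the Andreotti--Frankel theorem}
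\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the Andreotti--Frankel vanishing theorem has no $L^2$
counterpart for Stein manifolds with bounded geometry. For
$n/2<k<n$, we construct a Stein manifold of dimension $n$ with a
complete K\"ahler metric of bounded geometry that carries a non-zero,
square integrable holomorphic $k$-form. Simply connected examples
exist in every dimension $n\ge5$. The K\"ahler form has a primitive
that grows at most like the power $1+\epsilon$ of the distance, so the
exponent in the vanishing theorem of Cao--Xavier and Jost--Zuo is
optimal in this class. The proof unwinds a cusp of finite volume by
means of the lattice of integers of a totally real number field. We
also settle the corresponding problem for the Euclidean metric: for
$k>n$, the $L^2$ de Rham cohomology of degree $k$ vanishes on all
bounded pseudoconvex domains in $\CC^n$ if, and only if, $k\ge 2n-1$.
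\end{abstract}

\maketitle \tableofcontents

\section*{Introduction}

This paper concerns the $L^2$ version of a basic property of Stein
manifolds. Recall that a Stein manifold $M$ of complex dimension $n$
satisfies
\begin{equation}\label{eq.AF}
    H^k(M;\CC)=0, \quad k>n,
\end{equation}
by the theorem of Andreotti and Frankel \cite{AF}. Assume that $M$ is
given a complete K\"ahler metric $\omega$, and let $\maH^k(M)$ be the
space of square integrable harmonic $k$-forms. The Hodge star
identifies $\maH^k(M)$ with $\maH^{2n-k}(M)$, so the $L^2$ analogue of
Equation \eqref{eq.AF} is
\begin{equation}\label{eq.L2AF}
    \maH^k(M)=0, \quad k\neq n.
\end{equation}

Equation \eqref{eq.L2AF} is known under growth conditions on a
primitive of $\omega$. Donnelly and Fefferman \cite{DF} obtained it for
$\omega=i\pa\db\Psi$ with $d\Psi$ bounded, and Gromov \cite{Gromov91}
for $\omega=d\beta$ with $\beta$ bounded. Cao and Xavier \cite{CX} and
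Jost and Zuo \cite{JZ} showed that it is enough to have
\begin{equation}\label{eq.linear}
    \omega=d\beta, \qquad |\beta(x)|\le C\big(1+\dist(x,x_0)\big).
\end{equation}
See also \cite[Theorem 2]{Hitchin} and \cite{McNeal}.

Some hypothesis on the metric is needed, because a Stein manifold may
have finite volume, or a factor of finite volume. Such examples
collapse at infinity. The usual way of excluding them is to require
{\em bounded geometry}, which holds automatically on coverings of
compact manifolds. This leads to the following problem: {\em does
Equation \eqref{eq.L2AF} hold on every Stein manifold with a K\"ahler
metric of bounded geometry?}

Two results point to a positive answer. By a theorem of Gromov
\cite{Gromov89} and of Arapura, Bressler, and Ramachandran \cite{ABR},
a K\"ahler manifold of bounded geometry with $H^1(M;\RR)=0$ and
$\maH^1(M)\ne0$ has a proper holomorphic map onto a Riemann surface.
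Hence it is not Stein if $n\ge2$. In higher degrees, Deng and Wang
\cite{DW} proved that there are no non-zero $L^2$ holomorphic forms of
degree less than $n$ on the universal covering of a projective
manifold whose fundamental group is linear over $\CC$ and generically
large. A positive answer would also give, by Atiyah's $L^2$ index
theorem, the Hopf inequality $(-1)^n\chi(Y)\ge0$ and Koll\'ar's
inequality $\chi(Y,K_Y)\ge0$ \cite{Kollar} for every compact K\"ahler
manifold $Y$ with Stein universal covering. As far as we know, the
problem has not been decided before. We show that the answer is
negative in every dimension $n\ge3$.

Our approach is to start with a collapsed example, the product of a
cusp and of several annuli, and to remove its short loops. We let
these loops rotate the annuli through badly approximable angles, and
we make the annuli grow along the cusp. The growth does not affect the
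norm of a holomorphic form of top degree on the annuli. It is limited,
however, by the K\"ahler condition, and the construction works because
an admissible rate remains. The angles come from a totally real number
field. Reinhardt domains attached to such fields were used for other
purposes by Coeur\'e and Loeb \cite{CL}; see also \cite{OT}.

The paper is organized as follows. Section \ref{sec.BG} contains the
collapsed example, a criterion for bounded geometry, and the
arithmetic inequality that we need. In Section \ref{sec.M} we construct
the manifolds and their metrics and prove that the geometry is
bounded. In Section \ref{sec.HF} we exhibit the harmonic forms and
obtain our main result.

\begin{theorem}\label{thm.main}
Let $n/2<k<n$ and $\epsilon>0$. There exist a connected Stein manifold
$M$ of dimension $n$ and a real analytic, strictly plurisubharmonic
exhaustion function $\Psi$ on $M$ such that $\omega=i\pa\db\Psi$ has
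the following properties:
\begin{enumerate}[\rm (i)]
\item $(M,\omega)$ is complete and has bounded geometry;
\item $M$ carries a nowhere vanishing, square integrable holomorphic
$k$-form, and hence $\maH^k(M)\neq0$ and $\maH^{2n-k}(M)\neq0$;
\item $|d\Psi(x)|\le C\big(1+\dist(x,x_0)\big)^{1+\epsilon}$.
\end{enumerate}
One can take for $M$ a Reinhardt domain in $(\CC^*)^n$. If
$2k\ge n+3$, one can instead take $M$ simply connected, with an
infinite dimensional space of square integrable holomorphic $k$-forms.
\end{theorem}

By (iii), the exponent $1$ in Equation \eqref{eq.linear} cannot be
increased, even on simply connected Stein manifolds of bounded
geometry. The theorem makes no assertion about coverings of compact
manifolds. It does show that Equation \eqref{eq.L2AF} for Stein
universal coverings cannot be deduced from bounded geometry and simple
connectedness alone. We do not know whether there are examples in the
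degrees $2\le k\le n/2$, or contractible examples.

In Section \ref{sec.PD}, which is independent of the others, we turn to
the second standard setting of $L^2$ theory, a bounded pseudoconvex
domain $\Omega\subset\CC^n$ with the Euclidean metric. Let
$H^k_{(2)}(\Omega)$ be the space of closed $L^2$ forms of degree $k$
modulo those that have an $L^2$ primitive. Derivatives are taken in
the sense of distributions, with no boundary conditions. Here we can
decide all degrees.

\begin{theorem}\label{thm.domains}
Let $n<k\le 2n$.
\begin{enumerate}[\rm (i)]
\item If $k\ge 2n-1$, then $H^k_{(2)}(\Omega)=0$ for every bounded
pseudoconvex domain $\Omega\subset\CC^n$.
\item If $k\le 2n-2$, then there is a bounded pseudoconvex domain
$\Omega\subset\CC^n$ for which $H^k_{(2)}(\Omega)$ is infinite
dimensional.
\end{enumerate}
\end{theorem}

Part (i) is a short consequence of H\"ormander's theorem, so the main
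point is (ii).

\section{Bounded geometry and lattices}\label{sec.BG}

We begin with the collapsed example that we intend to modify. It
serves only as motivation and is not used in the proofs.

\begin{example}\label{ex.cusp}
Let $0<a<1$. On $\CC/2\pi i\ZZ$, put $\sigma=(1+(\re z)^2)^{1/2}$. The
metric $\sigma^{a-2}|dz|^2$ is complete because $a>0$, and it has
finite area because $a<1$. Take its product with $k$ annuli
$\{|\re\zeta_j|<1\}/2\pi i\ZZ$, each with its Poincar\'e metric. This
is a complete Stein manifold of dimension $k+1$ on which
$d\zeta_1\wedge\dots\wedge d\zeta_k$ is square integrable. Its
injectivity radius is zero, since the circles $\re z=\mathrm{const}$
have length $2\pi\sigma^{a/2-1}$.

Suppose now that the metric of the annuli is multiplied by $\sigma^a$,
and that $2\pi\ZZ^{k+1}$ is replaced by another lattice. The loop
defined by a lattice vector $(\lambda',\lambda'')\in\RR\times\RR^k$
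then has squared length at least of the order of
$\sigma^{a-2}|\lambda'|^2+\sigma^a|\lambda''|^2$. Lemma
\ref{lemma.lattice} bounds this expression from below, and Section
\ref{sec.M} realizes it by a K\"ahler metric.
\end{example}

\subsection{A criterion for bounded geometry}

\begin{definition}
A Riemannian manifold has {\em bounded geometry} if it is complete,
its injectivity radius is positive, and its curvature tensor is
bounded, as is each covariant derivative of that tensor.
\end{definition}

We shall verify this condition with uniform holomorphic charts, in the
manner of Cheng and Yau \cite{CY}.

\begin{lemma}\label{lemma.charts}
Let $(M,\omega)$ be a K\"ahler manifold of dimension $n$ and let
$B\subset\CC^n$ be a ball centered at $0$. Assume that for each
$x\in M$ there is an injective holomorphic map $\Phi_x:B\to M$ with
$\Phi_x(0)=x$ such that the coefficient matrix $g$ of $\Phi_x^*\omega$
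satisfies $g(0)=I$ and $|\pa^\alpha g|\le C_\alpha$ for all real
derivatives $\pa^\alpha$, with $C_\alpha$ independent of $x$. Then $M$
has bounded geometry.
\end{lemma}

\begin{proof}
After shrinking $B$, we have $1/2\le g\le 2$. A curve starting at $x$
and shorter than a fixed constant then stays in
$\Phi_x(\frac12\overline B)$. So the closed balls of some fixed radius
are compact, and $M$ is complete. The curvature and its covariant
derivatives at $x$ are universal polynomials in the derivatives of $g$
at $0$, and hence are bounded.

The coefficients of the geodesic equation of $g$ are uniformly bounded,
together with their derivatives. The exponential map of $g$ at $0$ is
therefore defined on a ball of fixed radius and has uniformly bounded
second derivatives there. Its differential at $0$ is the identity, so
it is an embedding on a smaller ball of fixed radius. Since $\Phi_x$ is
an injective local isometry, the same is true of $\exp_x$.
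\end{proof}

\subsection{Lattices}
The next lemma rests on Minkowski's classical embedding of a number
field.

\begin{lemma}\label{lemma.lattice}
Let $p,q\ge1$ and $r=p+q$. There is a lattice
$\Lambda\subset\RR^p\times\RR^q$ of rank $r$ such that
\begin{equation}\label{eq.lattice}
    \sigma^{a-2}|\lambda'|^2+\sigma^a|\lambda''|^2\ge1
\end{equation}
for all $0\neq(\lambda',\lambda'')\in\Lambda$, all $\sigma\ge1$, and
all $a\ge 2p/r$.
\end{lemma}

\begin{proof}
Choose a totally real number field of degree $r$, for instance a
subfield of $\QQ(\cos(2\pi/\ell))$ for a prime $\ell\equiv1 \bmod 2r$.
Its $r$ real embeddings map its ring of integers onto a lattice
$\Lambda\subset\RR^r$. The product of the coordinates of a non-zero
element of $\Lambda$ is a non-zero integer, so
$|\lambda'|^p|\lambda''|^q\ge1$. A sum of two non-negative numbers is
at least any of their weighted geometric means. Hence the left hand
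side of Equation \eqref{eq.lattice} is at least
\begin{equation*}
    \big(\sigma^{a-2}|\lambda'|^2\big)^{p/r}
    \big(\sigma^a|\lambda''|^2\big)^{q/r}\ge\sigma^{a-2p/r}\ge1 .
    \qedhere
\end{equation*}
\end{proof}

\section{The manifolds and their metrics}\label{sec.M}

We now carry out the construction. In order to treat the Reinhardt and
the simply connected examples together, we work over a base $Z$. The
Reinhardt domains correspond to the case when $Z$ is a point, and the
reader may wish to consider this case first.
\smallskip

{\bf Conventions.}\ {\em In this section and the next, we fix integers
$1\le p<q$ and $e\ge0$, and we put $r=p+q$, $k=q+e$, and $n=p+k$. We
fix $\Lambda$ as in Lemma \ref{lemma.lattice} and real numbers
\begin{equation}\label{eq.ab}
    2p/r\le a<1, \qquad b=(1-a)/2 .
\end{equation}
This is possible because $p<q$. The Levi form of a real function $f$
is denoted by $\maL f$. The constants implied by $\lesssim$,
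$\approx$, and $O(\,\cdot\,)$ may depend on all the fixed data, but not
on the point of the manifold.}

\subsection{The manifolds}
Let $Z\subset\CC^N$ be a connected, smooth affine variety of dimension
$e$, with a nowhere vanishing holomorphic $e$-form $\Theta$. If $e=0$,
we take $Z=\{0\}$ and $\Theta=1$. The proper function $\psi(y)=|y|^2$
has finitely many critical values on $Z$ \cite[\S2]{Milnor}. We can
therefore fix $R>0$ such that the inclusion of $Z_R:=\{\psi<R\}$ in $Z$
is a homotopy equivalence.

Let $L_1,\dots,L_r$ be holomorphic line bundles on $Z$. Since $Z$ is
Stein, each of them is generated by finitely many sections, and these
define a real analytic Hermitian metric on it. Let $\pi:X\to Z$ be the
principal $(\CC^*)^r$-bundle whose points are the tuples
$(x_1,\dots,x_r)$ of non-zero vectors $x_j\in L_j$ over the same point
of $Z$. Choose $A\in GL_r(\RR)$ with $A(2\pi\ZZ^r)=\Lambda$, and define
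\begin{equation*}
    (s,\xi):=A\big(\log|x_1|,\dots,\log|x_r|\big):
    X\to\RR^p\times\RR^q .
\end{equation*}
The map $(s,\xi,\pi):X\to\RR^r\times Z$ is proper. For a large constant
$T$, to be chosen in Lemma \ref{lemma.u}, we put
\begin{equation}\label{eq.M}
    u:=\frac{|\xi|^2+T\psi}{TR}, \qquad M:=\{u<1\}\subset X .
\end{equation}
Multiplying the $x_j$ by positive numbers, we can deform $M$ onto its
subset $\{s=0,\ \xi=0\}$, which is a torus bundle over $Z_R$. In
particular, $M$ is a connected complex manifold of dimension $n$.

We cover the closure of $Z_R$ by finitely many coordinate balls
$U'\Subset U$, with all the $L_j$ trivial over $U$. Let $y$ be the
coordinate on $U$. Over $U$ the $x_j$ become non-zero numbers, and
$(z,\zeta):=A(\log x_1,\dots,\log x_r)$ identifies $\pi^{-1}(U)$ with
$\big((\CC^p\times\CC^q)/i\Lambda\big)\times U$. In these coordinates,
\begin{equation}\label{eq.local}
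    s=\re z+\varphi'(y), \qquad \xi=\re\zeta+\varphi''(y),
\end{equation}
with $\varphi'$ and $\varphi''$ real analytic. We write
$w=(\zeta,y)\in\CC^k$. Thus $u$ depends only on $w$, and $\re\zeta$ is
bounded on $M\cap\pi^{-1}(U')$. All estimates in coordinates will refer
to the sets $M\cap\pi^{-1}(U')$.

\begin{lemma}\label{lemma.u}
If $T$ is large enough, then
\begin{equation*}
    \maL u\approx|dw|^2, \qquad |\pa u|^2\lesssim|dw|^2, \qquad
    |\maL s_j|\lesssim|dw|^2 .
\end{equation*}
\end{lemma}

\begin{proof}
The upper bounds follow from Equation \eqref{eq.local}. The same
equation gives $|\maL\xi_j|\le C\maL\psi$ over the closure of $Z_R$,
with $C$ independent of $T$. Since $|\xi|\le\sqrt{TR}$ on $M$, we obtain
\begin{equation*}
    TR\,\maL u=2|\pa\xi|^2+2\sum_j\xi_j\maL\xi_j+T\maL\psi
    \ge 2|\pa\xi|^2+\big(T-C'\sqrt{TR}\,\big)\maL\psi .
\end{equation*}
Choose $T$ such that the last coefficient is positive. As
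$\pa\xi=\frac12d\zeta+\pa\varphi''$ and $\maL\psi\approx|dy|^2$, the
right hand side is then $\gtrsim|dw|^2$.
\end{proof}

\subsection{The potential}
We shall use the following functions on $M$:
\begin{equation*}
    \sigma:=(1+|s|^2)^{1/2}, \qquad \rho:=1-u, \qquad \tau:=2-u,
    \qquad P:=\sigma^a\tau^b .
\end{equation*}
They satisfy $\sigma\ge1$, $0<\rho\le1$, $1<\tau\le2$, and
$\sigma^a\le P\le2\sigma^a$. For a large constant $K$, we define
\begin{equation}\label{eq.Psi}
    \Psi:=3\sigma-P-\log\rho+Ku, \qquad \omega:=i\pa\db\Psi .
\end{equation}
We also need the Hessian of $\sigma$ with respect to $s$, regarded as a
Hermitian form:
\begin{equation*}
    H(v):=\sigma^{-1}\big(|v|^2-\sigma^{-2}|s\cdot v|^2\big),
    \quad v\in\CC^p .
\end{equation*}
Here and below, the dot denotes the complex bilinear product. Note that
$0\le H(v)\le|v|^2$.

\begin{proposition}\label{prop.metric}
If $K$ is large enough, then $\maL\Psi\approx G$, where
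\begin{equation}\label{eq.G}
    G:=H(\pa s)+\sigma^{a-2}|\pa\sigma|^2
    +\big(\sigma^a+\rho^{-1}\big)|dw|^2+\rho^{-2}|\pa u|^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq.Glower}
    G\ge\sigma^{a-2}|\pa s|^2+\sigma^a|dw|^2 ,
\end{equation}
and $\Psi$ is a strictly plurisubharmonic exhaustion function. In
particular, $M$ is Stein.
\end{proposition}

\begin{proof}
Put $\alpha=\pa\sigma/\sigma$ and $\beta=\pa\tau/\tau$. Using
$\maL P=P(\maL\log P+|\pa\log P|^2)$, we find
\begin{multline}\label{eq.Levi}
    \maL\Psi=\Big(3-\frac{aP}{\sigma}\Big)\maL\sigma
    +\Big(\frac{bP}{\tau}+\frac1\rho+K\Big)\maL u
    +\frac{|\pa u|^2}{\rho^2}\\
    +P\big(a|\alpha|^2+b|\beta|^2-|a\alpha+b\beta|^2\big).
\end{multline}
The first coefficient lies between $1$ and $3$, and
\begin{equation*}
    \maL\sigma=H(\pa s)+\sum_j\frac{s_j}{\sigma}\,\maL s_j .
\end{equation*}
By Lemma \ref{lemma.u}, we can fix $K$ such that three times the last
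sum is at most $\frac K2\maL u$ in absolute value. Next, the
Cauchy--Schwarz inequality gives
$|a\alpha+b\beta|^2\le(a+b)(a|\alpha|^2+b|\beta|^2)$. Since $a+b<1$,
the second line of Equation \eqref{eq.Levi} is
$\approx\sigma^{a-2}|\pa\sigma|^2+\sigma^a|\pa u|^2$. Another
application of Lemma \ref{lemma.u} now gives $\maL\Psi\approx G$.

We have $|\pa s|^2=\sigma H(\pa s)+|\pa\sigma|^2$ and
$\sigma^{a-1}\le1$, which proves Equation \eqref{eq.Glower}. The forms
$\pa s=\frac12dz+\pa\varphi'$ and $dw$ constitute a coframe, so $G$ is
positive definite. Finally, $\Psi\ge\sigma-\log\rho$. On a sublevel set
of $\Psi$, therefore, $s$ is bounded and $u$ stays away from $1$, and
such a set is compact.
\end{proof}

\subsection{Uniform charts}
The weights in Equation \eqref{eq.G} prescribe a scale for each
direction. We show that, on these scales, $\Psi$ differs from an affine
function by a bounded analytic function.

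\begin{theorem}\label{thm.bg}
The K\"ahler manifold $(M,\omega)$ has bounded geometry.
\end{theorem}

\begin{proof}
Fix $x\in M\cap\pi^{-1}(U')$. We lift the coordinates $(z,w)$ to
$\CC^n$ and translate them so that $x$ is the origin. In this proof,
$s,\sigma,\rho,G,H,d\sigma,\dots$ without an argument are taken at $x$,
whereas $s(V),\sigma(V),\dots$ are the values of these functions at the
point $V\in\RR^{2n}=\CC^n$.

We first continue $\Psi$ analytically to the complexification
$\RR^{2n}\otimes_\RR\CC$. Let $V$ be a vector of this space whose real
and imaginary parts satisfy $G(V_1)+G(V_2)<\eta^2$, where $\eta>0$ is
small. Let $V_w$ be its $w$-component. For a real function $f$ we have
$df=2\re\pa f$ on real vectors. Equation \eqref{eq.G} therefore gives
\begin{equation}\label{eq.V}
\begin{gathered}
    H(ds(V))\lesssim\eta^2, \qquad
    |d\sigma(V)|\lesssim\eta\,\sigma^{1-a/2},\\
    |V_w|^2\lesssim\eta^2\min(\sigma^{-a},\rho), \qquad
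    |du(V)|\lesssim\eta\rho .
\end{gathered}
\end{equation}
The functions $\varphi'$, $\varphi''$, and $\psi$ extend to bounded
holomorphic functions on a fixed complex neighborhood of the closure of
$U'$. By Equations \eqref{eq.M} and \eqref{eq.local}, the functions $s$
and $u$ thus extend holomorphically to our set of vectors $V$, and
\begin{equation}\label{eq.Taylor}
    s(V)=s+ds(V)+O(|V_w|^2), \qquad u(V)=u+du(V)+O(|V_w|^2).
\end{equation}

Put $\delta=s(V)-s$, $\ell=s\cdot\delta/\sigma$, and
$\kappa=\delta\cdot\delta-\ell^2$, so that
\begin{equation*}
    1+s(V)\cdot s(V)=(\sigma+\ell)^2+\kappa .
\end{equation*}
Equations \eqref{eq.V} and \eqref{eq.Taylor} give
$H(\delta)\lesssim\eta^2$ and $\ell=d\sigma(V)+O(\eta^2)$. In
particular, $|\ell|\lesssim\eta\sigma$. The number $\kappa/\sigma$ is
the value on $(\delta,\delta)$ of the bilinear form with the same real,
non-negative matrix as $H$. Hence
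$|\kappa|\le\sigma H(\delta)\lesssim\eta^2\sigma$. If $\eta$ is small
enough, independently of $x$, it follows that $\sigma$ extends
holomorphically, by
\begin{equation}\label{eq.sigma}
    \sigma(V)=(\sigma+\ell)
    \Big(1+\frac{\kappa}{(\sigma+\ell)^2}\Big)^{1/2}
    =\sigma+d\sigma(V)+O(\eta^2).
\end{equation}

Let $f$ be either $\sigma$ or $\tau$. By Equations
\eqref{eq.V}--\eqref{eq.sigma} and the bound
$|d\tau(V)|\lesssim|V_w|$, we have
\begin{equation*}
    \frac{f(V)}{f}=1+\frac{df(V)}{f}+O(\eta^2\sigma^{-a}), \qquad
    \frac{|df(V)|}{f}\lesssim\eta\,\sigma^{-a/2}.
\end{equation*}
Taking powers and multiplying, we see that $P$ extends holomorphically
and that
\begin{equation*}
    P(V)=P+dP(V)+O(P\sigma^{-a})=P+dP(V)+O(1).
\end{equation*}
Also, $\rho(V)/\rho=1+O(\eta)$ and $d\rho(V)/\rho=O(\eta)$, by Equations
\eqref{eq.V} and \eqref{eq.Taylor}. We conclude that, for a fixed small
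$\eta$, the function
\begin{equation}\label{eq.remainder}
    \Psi(V)-\Psi-d\Psi(V)
\end{equation}
is holomorphic on $\{G(V_1)+G(V_2)<\eta^2\}$ and is bounded there by a
constant independent of $x$.

Now choose a complex linear map $S:\CC^n\to\CC^n$ with
$\maL\Psi(Sv)=|v|^2$, and let $\Phi_x(v)$ be the point with coordinates
$Sv$. By Proposition \ref{prop.metric}, $G(Sv)\approx|v|^2$. On a ball
$B$ of fixed small radius, $\Phi_x$ thus takes values in $\pi^{-1}(U)$,
and even in $M$, because $\rho(Sv)/\rho$ is close to $1$. We apply
Cauchy's estimates to the function \eqref{eq.remainder} composed with
$S$. After shrinking $B$, they bound each derivative of order at least
two of $\Psi\circ\Phi_x$, uniformly in $x$.

It remains to check injectivity. If $\Phi_x(v)=\Phi_x(\tilde v)$ and
$v\ne\tilde v$, then
\begin{equation*}
    S(v-\tilde v)=(i\lambda',i\lambda'',0), \qquad
    0\neq(\lambda',\lambda'')\in\Lambda .
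\end{equation*}
On this vector, $\pa s=i\lambda'/2$ and $|dw|=|\lambda''|$. Equations
\eqref{eq.Glower} and \eqref{eq.lattice} give
\begin{equation*}
    |v-\tilde v|^2\gtrsim
    \sigma^{a-2}|\lambda'|^2+\sigma^a|\lambda''|^2\ge1 .
\end{equation*}
So $\Phi_x$ is injective on a ball of fixed radius, and Lemma
\ref{lemma.charts} applies.
\end{proof}

\section{Harmonic forms}\label{sec.HF}

In this section we complete the proof of Theorem \ref{thm.main}.
Consider the $(k,0)$-form
\begin{equation*}
    h:=2^q\,\pa\xi_1\wedge\dots\wedge\pa\xi_q\wedge\pi^*\Theta
\end{equation*}
on $M$. Since $\Theta$ has top degree on $Z$, Equation \eqref{eq.local}
shows that locally $h=d\zeta_1\wedge\dots\wedge d\zeta_q\wedge\Theta$.
Thus $h$ is holomorphic and has no zeros.

\begin{proposition}\label{prop.L2}
The form $h$ is harmonic and square integrable.
\end{proposition}

\begin{proof}
We have $\db h=0$, and $\db^*h=0$ for reasons of type. Since $\omega$
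is K\"ahler, $h$ is harmonic.

For a $(k,0)$-form, $|h|^2\omega^n$ is a fixed constant multiple of
$h\wedge\bar h\wedge\omega^p$. Over $U'$, the form $h\wedge\bar h$ is a
bounded multiple of the Euclidean volume form in the variable $w$.
Hence only the restriction of $\omega$ to the sets $w=\mathrm{const}$
contributes. Write $\Psi=F(s,u)$, with $F$ given by Equation
\eqref{eq.Psi}. On $w=\mathrm{const}$, the function $u$ is constant and
$s$ is a translate of $\re z$, so
$\Psi_{z_i\bar z_j}=\frac14F_{s_is_j}$. Consequently, the density of
$|h|^2\omega^n$ with respect to the Lebesgue measure in $(z,w)$ is
$\lesssim\det(F_{s_is_j})$.

The matrix $(F_{s_is_j})$ is positive definite, by Proposition
\ref{prop.metric}. For fixed $u$, the map
\begin{equation*}
    \RR^p\ni s\longmapsto\nabla_sF
    =\Big(3-\frac{aP}{\sigma}\Big)\frac s\sigma
\end{equation*}
is therefore injective, and its values have length at most $3$. By a
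change of variables, $\int_{\RR^p}\det(F_{s_is_j})\,ds$ is at most the
volume of the ball of radius $3$ in $\RR^p$. The remaining variables
are $(\im z,\im\zeta)\in\RR^r/\Lambda$, the bounded variable
$\re\zeta$, and $y\in U'$. They range over a set of finite measure.
Summing over the finitely many sets $U'$ gives the result.
\end{proof}

\begin{proposition}\label{prop.growth}
For a fixed $x_0\in M$, we have
$|d\Psi(x)|_\omega\lesssim\big(1+\dist(x,x_0)\big)^{2/a-1}$.
\end{proposition}

\begin{proof}
Proposition \ref{prop.metric} and Lemma \ref{lemma.u} give
$|d\sigma|_\omega\lesssim\sigma^{1-a/2}$ and
$|du|_\omega\lesssim\min(\sigma^{-a/2},\rho)$. Since
\begin{equation*}
    d\Psi=\Big(3-\frac{aP}{\sigma}\Big)d\sigma
    +\Big(\frac{bP}{\tau}+\frac1\rho+K\Big)du ,
\end{equation*}
we obtain
$|d\Psi|_\omega\lesssim\sigma^{1-a/2}+\sigma^{a/2}+1
\lesssim\sigma^{1-a/2}$. The function $\sigma^{a/2}$ has bounded
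gradient, so $\sigma^{a/2}\lesssim1+\dist(\,\cdot\,,x_0)$. These two
estimates give the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $p=n-k$. In each of the two cases below, we choose $a$ in Equation
\eqref{eq.ab} so close to $1$ that $2/a-1\le1+\epsilon$. The Stein
property and (i)--(iii) then follow from Proposition
\ref{prop.metric}, Theorem \ref{thm.bg}, and Propositions
\ref{prop.L2} and \ref{prop.growth}.

First take $e=0$ and $q=k$. Then $p<q$, because $k>n/2$. Here
$X=(\CC^*)^n$, and $M$ is defined by a condition on the $|x_j|$, so it
is a Reinhardt domain.

Assume now that $2k\ge n+3$, and take $e=2$ and $q=k-2$. Again $p<q$.
Let
\begin{equation*}
    Z:=\{y_1^2+y_2^2+y_3^{r+1}=1\}\subset\CC^3 ,
\end{equation*}
and let $\Theta$ be the residue form of this smooth hypersurface. The
surface $Z$ has the homotopy type of a bouquet of $r$ two-spheres
\cite[\S9]{Milnor}. Since it is Stein, every class in
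$H^2(Z;\ZZ)\simeq\ZZ^r$ is the Chern class of a holomorphic line
bundle. Choose the $L_j$ such that their Chern classes form a basis.
Recall that $M$ is homotopy equivalent to the associated torus bundle
over $Z_R$. In the homotopy sequence of this bundle, the map from
$\pi_2(Z_R)=H_2(Z_R;\ZZ)$ to the fundamental group $\ZZ^r$ of the fiber
is given, up to sign, by evaluating the Chern classes, so it is onto.
As $\pi_1(Z_R)=0$, the manifold $M$ is simply connected. Finally, every
holomorphic function $f$ on $Z$ is bounded on $Z_R$. The forms
$(f\circ\pi)h$ thus span an infinite dimensional space of square
integrable holomorphic $k$-forms.
\end{proof}

\begin{remark}
In the simply connected examples, $H^k(M;\CC)$ is finite dimensional.
Hence $M$ carries non-zero {\em exact} $L^2$ holomorphic $k$-forms,
although it has no compact analytic subset of positive dimension. The
fibration theorem of \cite{Gromov89, ABR} therefore does not extend to
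these degrees.
\end{remark}

\section{Bounded pseudoconvex domains}\label{sec.PD}

We now prove Theorem \ref{thm.domains}. All norms are Euclidean $L^2$
norms, and the notation of the two previous sections is no longer in
force.

\subsection{The two highest degrees}
We use H\"ormander's theorem \cite[Theorem 2.2.3]{Hormander} in the
following form. On a bounded pseudoconvex domain, every $\db$-closed
$L^2$ form of type $(p,q)$, $q\ge1$, is $\db$ of an $L^2$ form of type
$(p,q-1)$.

\begin{proof}[Proof of Theorem \ref{thm.domains} {\rm (i)}]
If $k=2n$, extend the form by zero and integrate its coefficient in one
real variable.

Let $k=2n-1$, so that $n\ge2$, and let $f$ be a closed $L^2$ form of
degree $k$. Denote by $f'$ its component of type $(n,n-1)$. The equation
\begin{equation*}
    \db\pa v\wedge\omega_E^{n-1}=\db f' ,
\end{equation*}
where $\omega_E$ is the Euclidean K\"ahler form, is a Poisson equation
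with right hand side in $H^{-1}(\Omega)$. It has a solution
$v\in H^1_0(\Omega)$. Write $f-d(v\,\omega_E^{n-1})=g'+g''$, with $g'$
of type $(n,n-1)$ and $g''$ of type $(n-1,n)$. Then $\db g'=0$. Since
$g'+g''$ is closed, also $\pa g''=0$. H\"ormander's theorem, applied to
$g'$ and to the conjugate of $g''$, gives $g'=\db\eta'$ and
$g''=\pa\eta''$, with $L^2$ forms of types $(n,n-2)$ and $(n-2,n)$. For
reasons of type, $\pa\eta'=0$ and $\db\eta''=0$. Hence
$f=d(v\,\omega_E^{n-1}+\eta'+\eta'')$.
\end{proof}

\subsection{A model domain}
The counterexample uses a pseudoconvex family of plane domains whose
area grows in all directions of the parameter space. This cannot happen
for convex families. It is related to the failure of Pr\'ekopa's
theorem for plurisubharmonic weights, which was observed by Kiselman;
see \cite{Berndtsson}.

Let $N\ge2$, $D=2^N$, and $m=(N+1)D$. Consider the plurisubharmonic
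function
\begin{equation*}
    Q(z,w):=|z|^D+\re\sum_{j=1}^Nw_j^m\,z^{2^{j-1}},
    \qquad (z,w)\in\CC\times\CC^N ,
\end{equation*}
and the open set
$E:=\{(z,w),\ Q(tz,w)<1\text{ for all }0\le t\le1\}$. Its fibers
$E_w\subset\CC$ are bounded and star-shaped with respect to $0$.

\begin{lemma}\label{lemma.area}
There is $c>0$ such that $\area(E_w)\ge c|w|^{2N+2}$ for $|w|$ large.
\end{lemma}

\begin{proof}
Write $w_j^m=|w_j|^me^{i\phi_j}$ and
$c_j(\theta)=\cos(2^{j-1}\theta+\phi_j)$. Translation of $\theta$ by
$\pi/2^{j-1}$ changes the sign of $c_j$ and preserves $c_l$ for $l>j$.
By descending induction on $j$, the set where all the $c_j$ are
negative has measure $2\pi\,2^{-N}$. Hence, for a small $\kappa>0$
depending only on $N$, the set where all $c_j\le-\kappa$ has measure at
least $\pi2^{-N}$.

Let $\theta$ belong to the latter set. Let $j$ maximize $|w_j|$, and
assume that $A:=\kappa|w_j|^m\ge1$. For $0\le t\le A^{1/D}$ we have
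\begin{equation*}
    Q(te^{i\theta},w)\le t^D-A\,t^{2^{j-1}}\le0 .
\end{equation*}
So $\area(E_w)\ge\pi2^{-N-1}A^{2/D}$, and $2m/D=2N+2$.
\end{proof}

Fix a smooth form $\gamma$ of top degree on $\CC^N$, with support in
the unit ball and with integral $1$. We regard it as an exact $2N$-form
on $\CC\times\CC^N$.

\begin{lemma}\label{lemma.test}
For every large $R$, there is a smooth $2$-form $\alpha$ with compact
support in $E\cap\{|w|<2R\}$ such that $\int\alpha\wedge\gamma=1$ and
the part of $d\alpha$ containing $dz\wedge d\bar z$ has norm at most
$CR^{-2}$. The constant $C$ is independent of $R$.
\end{lemma}

\begin{proof}
Let $\nu_0$ be a smooth $2$-form on $\CC$ with integral $1$, supported
in a small disc that is contained in $E_w$ for all $|w|\le2R$. Let
$w_*$ be a point of the shell $\{R\le|w|\le2R\}$. By Lemma
\ref{lemma.area}, there is a smooth $2$-form $\nu_*$ with compact
support in $E_{w_*}$, with integral $1$, and with
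$\|\nu_*\|^2\le CR^{-2N-2}$. Since $E_{w_*}$ is connected,
$\nu_*-\nu_0=d\beta_*$ for a $1$-form $\beta_*$ with compact support in
$E_{w_*}$. This support is contained in $E_w$ for all $w$ in a
neighborhood of $w_*$.

Cover the shell by finitely many of these neighborhoods, with
corresponding forms $\nu_l$ and $\beta_l$, $l\ge1$. Choose smooth
functions $\phi_l(w)\ge0$, compactly supported in them, whose sum is $1$
on the shell. Let $\chi(w)$ have compact support in $\{|w|<2R\}$, be
equal to $1$ for $|w|\le R$, and satisfy $|d\chi|\le C/R$. We put
\begin{equation*}
    \nu:=\nu_0+d\Big(\sum_l\phi_l\beta_l\Big), \qquad
    \alpha:=\chi\nu .
\end{equation*}
The form $\nu$ is closed and has integral $1$ on each plane
$w=\mathrm{const}$, so $\int\alpha\wedge\gamma=1$. The part of
$d\alpha=d\chi\wedge\nu$ containing $dz\wedge d\bar z$ is
$d\chi\wedge\sum_l\phi_l\nu_l$. Its squared norm is at most
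$CR^{-2}R^{2N}R^{-2N-2}=CR^{-4}$.
\end{proof}

\subsection{The remaining degrees}
We now place infinitely many thin copies of the model in one domain.

\begin{proof}[Proof of Theorem \ref{thm.domains} {\rm (ii)}]
Assume first that $k=2n-2$, and let $N=n-1\ge2$. There is a constant
$C_0$ with the following property. If $|w|\le1$ and each coefficient of
$Q(\,\cdot\,,w)$ is changed by at most $1/2$, then the set where the
resulting function is less than $1$ lies in $\{|z|\le C_0\}$.

The closed discs $\Delta_i$ with centers $x_i=1-2^{-i}$ and radii
$r_i=2^{-i-2}$, $i\ge1$, lie in disjoint concentric annuli of the unit
disc $\Delta$. Choose large numbers $R_i$ with $R_ir_i\to\infty$, and
put $\mu_i=r_i/(2R_i)$. For $0<\delta_i<1$, let
\begin{equation*}
    S_i(z,w):=\big(\mu_i\delta_iz,\ (x_i,0,\dots,0)+\mu_iw\big).
\end{equation*}
Let $\alpha_i$ be the image under $S_i$ of the form given by Lemma
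\ref{lemma.test} for $R=R_i$. Let $\gamma_i$ be the image of $\gamma$,
and let $W_i:=S_i(\{|z|\le C_0\})$. Then $\int\alpha_i\wedge\gamma_i=1$.

Consider a term of degree $j$ that contains $l$ of the factors
$dz,d\bar z$. The map $S_i$ multiplies its norm by
$\mu_i^{n-j}\delta_i^{1-l}$. Therefore
\begin{equation*}
    \|d\alpha_i\|\le\mu_i^{n-3}\big(CR_i^{-2}\delta_i^{-1}+C_i\big),
    \qquad \|\gamma_i\|_{L^2(W_i)}\le C\mu_i^{2-n}\delta_i ,
\end{equation*}
with $C_i$ independent of $\delta_i$. We fix $\delta_i$ so small that
$\supp\alpha_i\subset\{|z|<1\}$ and $C_i\delta_i\le R_i^{-2}$. Then
\begin{equation}\label{eq.small}
    \|d\alpha_i\|\,\|\gamma_i\|_{L^2(W_i)}
    \le\frac{C'}{R_ir_i}\longrightarrow0 .
\end{equation}

Each function $Q\circ S_i^{-1}$ has the form
\begin{equation}\label{eq.Qtilde}
    |g_0(w_1)z|^D+\re\Big(g_1(w_1)z
    +\sum_{j=2}^Ng_j(w_1)\,w_j^m\,z^{2^{j-1}}\Big),
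\end{equation}
with polynomials $g_j=g_{j,i}$. There are holomorphic functions $g_j$
on $\Delta$ that approximate $g_{j,i}$ on $\Delta_i$, simultaneously
for all $i$ and with arbitrarily prescribed positive errors. Indeed,
Runge's theorem allows us to construct $g_j$ as a series whose $i$th
term corrects the partial sum on $\Delta_i$ and is as small as we wish
on the disc $\{|w_1|\le x_{i-1}+r_{i-1}\}$. Let $\widetilde Q$ be the
plurisubharmonic function \eqref{eq.Qtilde} formed with these $g_j$.
Let $\Omega$ be the connected component of
$\{\widetilde Q<1\}\cap\Delta^n$ that contains $\{0\}\times\Delta^N$.
It is a bounded pseudoconvex domain.

We have $Q\circ S_i^{-1}<1$ on the compact set
$\{(tz,w),\ (z,w)\in\supp\alpha_i,\ 0\le t\le1\}$. If the errors are
small enough, the same holds for $\widetilde Q$, and so
$\supp\alpha_i\subset\Omega$. By the choice of $C_0$, small errors also
ensure that $\Omega\cap\supp\gamma_i\subset W_i$.

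Each $\gamma_i$ has a smooth primitive on $\CC^n$, and hence an $L^2$
primitive on $\Omega$. If $\eta$ is any such primitive, then
\begin{equation*}
    1=\int_\Omega\alpha_i\wedge d\eta=-\int_\Omega d\alpha_i\wedge\eta
    \le\|d\alpha_i\|\,\|\eta\| .
\end{equation*}
By Equation \eqref{eq.small}, the primitives cannot be chosen with
$\|\eta\|\le C\|\gamma_i\|_{L^2(\Omega)}$ for a constant $C$
independent of $i$. Thus the closed operator $d$ does not have closed
range in degree $k$. If this range had finite codimension in the
Hilbert space of closed $k$-forms, it would be closed, by the open
mapping theorem. Hence $H^k_{(2)}(\Omega)$ is infinite dimensional.

For general $n<k\le2n-2$, let $N=k-n+1\ge2$ and $b=2n-2-k\ge0$. Take
the product of the domain just constructed in $\CC^{N+1}$ with $b$
annuli $\{1<|t_j|<2\}$. It has dimension $N+1+b=n$. Let $\chi_0$ be a
smooth function equal to $0$ near $1$ and to $1$ near $2$. We replace
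$\gamma_i$ and $\alpha_i$ with
\begin{equation*}
    \gamma_i\wedge\bigwedge_{j=1}^b d\arg t_j \qquad\text{and}\qquad
    \alpha_i\wedge\bigwedge_{j=1}^b d\big(\chi_0(|t_j|)\big).
\end{equation*}
The first form has degree $2N+b=k$ and has an $L^2$ primitive, and the
second has compact support. The added factors are closed, so the
pairing and the norms above are only multiplied by fixed non-zero
constants. The same argument then completes the proof.
\end{proof}

\end{document}
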